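\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\ths}{{\theta^\sharp}}

\begin{document}
\title{Global weak solutions and density blow-up for the isentropic compressible Navier--Stokes equations in a half-plane under Dirichlet boundary conditions}
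\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of Hoff type to the isentropic compressible Navier--Stokes equations in a half-plane with a no-slip wall and far-field vacuum, for all $\gamma>1$ and all physical viscosities $\mu>0$, $\mu+\lambda\ge0$. The initial density need only lie in $L^\gamma\cap L^{2\gamma}$, and one scaling-invariant quantity is assumed small. This removes the viscosity restriction, the spatial weight and the finite mass from the existence theorem of Wang and Zhong (arXiv:2601.11852). We also determine, up to a factor depending only on $\gamma$, how much integrability of the density survives. Its $L^\theta$ norm is propagated for $2\gamma\le\theta\le3\gamma$ and for $2\gamma\le\theta<\frac{3\gamma}{4}(3+\lambda/\mu)$. For $\theta\ge\Theta(\gamma)(3+\lambda/\mu)$ it can blow up in finite time, starting from a H\"older continuous density at rest with arbitrarily small energy. There are also smooth bounded data of arbitrarily small energy for which no solution in the class stays bounded in $L^\theta$. In particular, Hoff's bound on the density fails under the no-slip condition when vacuum is allowed, whatever the viscosities.
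\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

A viscous isentropic gas in $\Omega=\{x\in\R^2:x_2>0\}$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\divv(\rho u)=0,\\
(\rho u)_t+\divv(\rho u\otimes u)+\nabla P=\cL u\triangleq\mu\Delta u+(\mu+\lambda)\nabla\divv u.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u=(u^1,u^2)$ the velocity and $P=a\rho^\gamma$ the pressure. Throughout,
\[
a>0,\qquad\gamma>1,\qquad\mu>0,\qquad\mu+\lambda\ge0.
\]
The far field is vacuum, and the initial and boundary conditions are
\begin{equation}\label{IB}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u|_{x_2=0}=0.
\end{equation}

Finite-energy weak solutions with large data go back to Lions \cite{Li} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. For small energy, Hoff \cite{H95} found more regular solutions, whose density is bounded but may be discontinuous. The bound comes from the regularity of the effective viscous flux $F=(2\mu+\lambda)\divv u-P$. The same mechanism gives global classical solutions with vacuum in the whole space \cite{HLX,LX}, and it persists under slip boundary conditions \cite{H05,CL}. In the whole plane, Wen--Wu \cite{WW}, L\"u--Song \cite{LS} and Xu--Zhong \cite{XZ} recently replaced small energy by scaling-invariant conditions. With far-field vacuum, these involve the mass, a moment and the supremum of $\rho_0$.

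At a no-slip wall, $F$ contains a harmonic part that is as large as the pressure itself. Perepelitsa \cite{P14} obtained bounded densities in a half-space near a positive equilibrium, assuming a H\"older condition at the wall and a small ratio $\mu/(\mu+\lambda)$. Fan and Li \cite{FL} constructed classical solutions in bounded domains when there is no vacuum near the boundary. Hoff and Perepelitsa \cite{HP} studied singular behaviour of density interfaces at a wall.

The closest work is that of Wang and Zhong \cite{WZ}. Like Bresch and Burtea \cite{BB} on the torus, they give up the $L^\infty$ bound. They construct global solutions of \eqref{NS}--\eqref{IB} with $\rho\in L^\infty_tL^\theta_x$ for small energy and $\nabla u_0\in L^2$, under three further hypotheses:
\begin{itemize}
\item $\bar x^{\alpha_0}\rho_0\in L^1$ for some $\alpha_0\in(1,2)$, where $\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2)$;
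\item $\rho_0\in L^\theta$ with $\theta=4\gamma(2\alpha_0+1)/(\alpha_0-1)>20\gamma$;
\item $\lambda/\mu$ is large, depending on $\theta$.
\end{itemize}
Their later result in the disk \cite{WZ2} allows any $\theta>4\gamma$ for $1<\gamma<2$, and again requires $\lambda/\mu$ to be large. So do the results of Perepelitsa in bounded domains and of Huang, Xin and Yan in the disk, as reported in \cite[Section 1]{WZ2}.

One would like a small-energy theory that holds for all viscosities and propagates every $L^\theta$ norm of the density, including $\theta=\infty$. We prove the first half of this statement and disprove the second.

\subsection{Main results}

Function spaces and integrals are over $\Omega$ unless indicated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm, $B_R^+=\{x\in\Omega:|x|<R\}$, and $\dot f=f_t+u\cdot\nabla f$. The space $D_0^1$ is the closure of $C_c^\infty(\Omega)$ under $\|\nabla\cdot\|_2$. Set
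\[
\nu\triangleq2\mu+\lambda,\qquad\kappa\triangleq\frac{\mu}{3\mu+\lambda}\in\Big(0,\frac12\Big],
\]
\[
E_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+\frac{P(\rho_0)}{\gamma-1}\Big)dx,\qquad
D_0\triangleq\|\nabla u_0\|_2^2+\|P(\rho_0)\|_2^2.
\]

\begin{definition}\label{def}
A pair $(\rho,u)$ with $\rho\ge0$ is an \emph{intermediate solution} on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T;D_0^1)$, $\sqrt t\,\dot u\in L^2(0,T;D_0^1)$, and
\[
\cN_T\triangleq\operatorname*{ess\,sup}_{0<t<T}\big(\|\rho\|_\gamma+\|\rho\|_{2\gamma}+\|\nabla u\|_2\big)
+\int_0^T\big(\|\nabla u\|_3^3+\|\sqrt\rho\dot u\|_2^2+t\|\nabla\dot u\|_2^2\big)dt<\infty.
\]
\item[(ii)] \eqref{NS} holds in $\mathcal D'(\Omega\times(0,T))$, and its first equation holds in $\mathcal D'(\R^2\times(0,T))$ after extension by zero.
\item[(iii)] $\rho$ and $\rho u$ belong to $C([0,T];\mathcal D')$ and take the values \eqref{IB} at $t=0$.
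\end{enumerate}
The solution is \emph{global} if this holds for every $T$.
\end{definition}

The wall enters through the harmonic Bergman projection of the half-plane,
\begin{equation}\label{Berg}
\cB f(x)\triangleq\int K(x,y)f(y)\,dy,\qquad
K(x,y)\triangleq\frac2\pi\,\frac{(x_2+y_2)^2-(x_1-y_1)^2}{|x-y^*|^4},\qquad y^*=(y_1,-y_2).
\end{equation}
Let $\fb(q)$ be the least constant such that $\int f^{q-1}\cB f\le\fb(q)\int f^q$ for all $0\le f\in L^q$. We call $\theta\in[2\gamma,\infty)$ \emph{admissible} if $\kappa\,\fb(1+\theta/\gamma)<1$.

\begin{theorem}\label{t1}
There are $\varepsilon,C>0$, depending only on $a,\gamma,\mu,\lambda$, with the following property. Let $0\le\rho_0\in L^\gamma\cap L^{2\gamma}$, $u_0\in D_0^1$, $\sqrt{\rho_0}u_0\in L^2$, and
\begin{equation}\label{small}
E_0^{\gamma-1}D_0\le\varepsilon.
\end{equation}
Then \eqref{NS}--\eqref{IB} has a global intermediate solution such that, for a.e.\ $t>0$,
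\begin{gather*}
\int\Big(\frac12\rho|u|^2+\frac P{\gamma-1}\Big)dx+\int_0^t\big(\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\divv u\|_2^2\big)ds\le E_0,\\
\|\nabla u\|_2^2+\|P\|_2^2+t\|\sqrt\rho\dot u\|_2^2\le C\min\{D_0,E_0/t\},\\
\int_0^\infty\big(\|\nabla u\|_3^3+\|\sqrt\rho\dot u\|_2^2+s\|\nabla\dot u\|_2^2\big)ds\le CD_0.
\end{gather*}
For every admissible $\theta$ and every $t>0$,
\begin{equation}\label{Ltheta}
\|\rho(t)\|_\theta^\theta\le C(\theta)\min\big\{\|\rho_0\|_\theta^\theta,\ E_0\,t^{1-\theta/\gamma}\big\}.
\end{equation}
Every $\theta\in[2\gamma,3\gamma]$ is admissible. So is every $\theta\ge2\gamma$ with $\sin\frac{\pi\gamma}{\theta+\gamma}>2\kappa$. These two ranges cover $2\gamma\le\theta<3\gamma/(4\kappa)$.
\end{theorem}

The next two theorems show that the order $1/\kappa$ is optimal.

\begin{theorem}\label{t2}
There is $\Theta=\Theta(\gamma)$ such that the following holds with $\ths\triangleq\Theta/\kappa$. For each $\hat\rho>0$ there is $T_*>0$ and, for every sufficiently small $\ell>0$, a H\"older continuous $\rho_0$ with
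\[
0\le\rho_0\le\hat\rho,\qquad\supp\rho_0\subset\overline{B_{3\ell}^+},
\]
such that the data $(\rho_0,0)$ have a global solution which satisfies all conclusions of Theorem \ref{t1} and, for some $T\in(0,T_*]$,
\[
\|P(t)\|_\infty\le\frac{50\nu}{T-t}\quad(0\le t<T),\qquad\quad
\lim_{t\to T}\|\rho(t)\|_\theta=\infty\quad(\ths\le\theta\le\infty).
\]
\end{theorem}

\begin{theorem}\label{t3}
Let $\hat\rho$, $T_*$ and $\ths$ be as in Theorem \ref{t2}, and let $M_0>0$. There is $\rho_0\in C^\infty(\overline\Omega)$ with $0\le\rho_0\le\hat\rho$ and $\|\rho_0\|_1\le M_0$ such that every intermediate solution on $[0,T_*]$ with data $(\rho_0,0)$ satisfies
\[
\rho\notin L^\infty(0,T_*;L^\theta)\qquad\text{for all }\ths\le\theta\le\infty.
\]
\end{theorem}

\begin{remark}\label{r1}
Theorem \ref{t1} contains \cite[Theorem 1.1]{WZ}. The hypotheses there bound $D_0$, so small energy implies \eqref{small}. The quantity $F_P$ of \cite{WZ} equals $-\frac12\cB P$, so the viscosity condition there implies $\kappa\,\fb(1+\theta/\gamma)\le\frac23$. The weighted conclusions are recovered at the end of Section \ref{s4}.
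\end{remark}

\begin{remark}
Under the scaling of Lei and Xin \cite{LeX},
\[
(\rho,u)\mapsto\big(k^{1/\gamma}\rho,\ k^{(\gamma-1)/(2\gamma)}u\big)\big(k^{(\gamma+1)/(2\gamma)}x,\ kt\big),
\]
the quantities $E_0$ and $D_0$ are multiplied by $k^{-1/\gamma}$ and $k^{1-1/\gamma}$. Thus \eqref{small} is invariant and allows arbitrarily large energy. The threshold $\varepsilon$ does not depend on $\theta$ or on $\|\rho_0\|_\theta$. By \eqref{Ltheta}, the density enters every admissible $L^\theta$ instantly, even if $\rho_0\notin L^\theta$.
\end{remark}

\begin{remark}
For small $M_0$ the data of Theorem \ref{t3} satisfy \eqref{small}, so solutions exist. Their support is unbounded, and we claim no moment bound for them. We do not prove that the solution in Theorem \ref{t2} is unique, nor do we locate the exact threshold between the admissible range and $\ths$.
\end{remark}

\subsection{Strategy of the proof}

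As in \cite{SWZ,WZ}, we split $u$ into a part driven by the pressure and a part $w$ driven by $\rho\dot u$. This gives
\begin{equation}\label{divu}
\nu\divv u=P-\kappa\cB P+\nu\divv w.
\end{equation}
The Bergman projection appears in this role in \cite{PRS} for stationary flows and in \cite{WZ2} for the disk. The continuity equation dissipates $\int P^q$ as soon as $\kappa\fb(q)<1$, and Hoff's two energy estimates need this only for $q=3,4$. Our first step is the bound $\fb(q)<2$ for $3\le q\le4$, which covers all physical viscosities. It uses the sign of $P$ together with the $L^2$ structure of $\cB$.

Next, interpolation inequalities between consecutive energy levels turn Hoff's functionals into Lyapunov functionals under \eqref{small}. No pointwise bound on $F$ is needed, and hence no weights. The use of pressure dissipation comes from \cite{LX}, and the decay rates agree with those found in \cite{WW} for bounded densities in the plane. Since no a priori bound on $\|\rho\|_\infty$ is available, we approximate by a system in which compression is switched off at high density. Damping in the approximate continuity equation was also used in \cite{BB}.

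The blow-up comes from the term $-\kappa\cB P$ in \eqref{divu}: gas above a point of the wall compresses the gas beneath it. We stack thin columns of gas at heights $16^{-j}\ell$. Each is compressed by the larger ones, and then compresses the smaller ones more strongly. Isolating the strain at one boundary point is an idea of Kiselev and \v Sver\'ak \cite{KS}. Letting many scales act together with a small exponent is due to Elgindi \cite{El}, and the use of separated pieces to C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. These works concern the incompressible Euler equations. Here each column also resists compression through its own pressure, and this effect has to be kept at leading order.

Section \ref{s2} contains the preliminaries and Section \ref{s3} the a priori estimates. The three theorems are proved in Sections \ref{s4}--\ref{s6}.

\section{Preliminaries}\label{s2}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $a,\gamma,\mu,\lambda$ and on the exponents involved.

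\subsection{Auxiliary results and inequalities}

We use the following forms of the Poincar\'e, Morrey and Gagliardo--Nirenberg inequalities, where $2\le p<\infty$, $r>2$ and $R>0$:
\begin{gather}
\|f\|_{L^p(B_R^+)}\le C(p,R)\|\nabla f\|_2,\qquad|f(x)|\le Cx_2^{1/3}\|\nabla f\|_3\qquad(f\in D_0^1),\label{Poin}\\
\|f\|_p\le C(p)\|f\|_2^{2/p}\|\nabla f\|_2^{1-2/p},\qquad
\|f\|_\infty\le C(r)\big(R^{-2/p}\|f\|_p+R^{1-2/r}\|\nabla f\|_r\big).\label{GN}
\end{gather}
The boundary estimates of \cite{ADN}, rescaled to $B_R^+$ with $R\to\infty$, give
\begin{equation}\label{ADN}
\|\nabla^2w\|_r\le C(r)\|\cL w\|_r\qquad(w\in D_0^1,\ 1<r<\infty).
\end{equation}

\begin{lemma}\label{lsum}
Let $4\le s<\infty$ and $\frac1r=\frac12+\frac1s$. If $g\in H^1$ and $\nabla g=g_1+g_2$, then
\[
\|g\|_s\le C\|g_1\|_r+C\|g\|_2^{2/s}\|g_2\|_2^{1-2/s}.
\]
\end{lemma}
\begin{proof}
Let $I=\int|g|^s$. Apply $\|f\|_2\le C\|\nabla f\|_1$ to $f=|g|^{s/2}$, and interpolate $\int|g|^{s-2}$ between $\int|g|^2$ and $I$. This gives
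\[
I^{\frac12}\le CI^{\frac12-\frac1s}\|g_1\|_r+C\|g\|_2^{\frac2{s-2}}I^{\frac12-\frac1{s-2}}\|g_2\|_2,
\]
and one of the two terms on the right is at least $\frac12I^{1/2}$.
\end{proof}

Let $(\rho,u)$ be an intermediate solution. Since $\rho\in L^\infty_tL^{2\gamma}_x$ and $u\in L^2_tH^1_\loc$, the theory of DiPerna and Lions \cite{DL,Li} shows that $\rho$ is a renormalized solution of the continuity equation and lies in $C([0,T];L^1_\loc)$. By \eqref{Poin}, $u_t=\dot u-u\cdot\nabla u$ is locally square integrable for $t>0$. Hence the momentum equation can be written as $\rho\dot u+\nabla P=\cL u$.

Also by \eqref{Poin}, $|u|\le g(t)(1+|x|)$ with $g\in L^3(0,T)$. If $\psi$ is a nonincreasing cut-off function equal to $1$ near $0$, then
\begin{equation}\label{cut}
\psi_R\triangleq\psi\Big(R^{-1}(1+|x|)\exp\int_0^tg\Big)\quad\text{satisfies}\quad\dot\psi_R\le0,\qquad\psi_R\uparrow1\ \text{ as }R\to\infty.
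\end{equation}
Testing with $\psi_R$ shows that a nonnegative subsolution of the continuity equation with zero initial value vanishes. In particular, $\supp\rho$ spreads no faster than the local supremum of $|u|$.

We now introduce the approximate problem. Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $0<\delta\le1\le n$, consider
\begin{equation}\label{app}
\begin{cases}
\rho_t+\divv(\rho u)=-\sigma\rho,&\sigma\triangleq\chi(\rho/n)\max\{-\divv u,0\},\\
m\dot u+\nabla P=\cL u,&m\triangleq\rho+\delta,
\end{cases}
\qquad u|_{x_2=0}=0.
\end{equation}
The density cannot increase along a trajectory once $\rho\ge n$. Moreover,
\begin{equation}\label{appid}
\dot P=-\gamma P(\divv u+\sigma),\qquad|\dot P|\le\gamma P|\divv u|,\qquad m_t+\divv(mu)=\delta\divv u-\sigma\rho.
\end{equation}

\begin{lemma}\label{lloc}
Let $\rho_0\in W^{1,4}$ have compact support in $\Omega$, let $0\le\rho_0\le n$, and let $u_0\in H^2\cap H_0^1$. Then \eqref{app} has a unique solution with these data on some interval $[0,T]$, with
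\[
\rho\in C([0,T];W^{1,4}),\qquad u\in C([0,T];H^2\cap H_0^1)\cap L^2(0,T;W^{2,4}),\qquad u_t\in C([0,T];L^2)\cap L^2(0,T;H_0^1).
\]
It satisfies $0\le\rho\le n$, and $\rho(t)$ has compact support in $\Omega$. The time $T$ depends only on $\delta$, $n$ and a bound for $\|\rho_0\|_{H^1\cap W^{1,4}}+\|u_0\|_{H^2}$.
\end{lemma}
\begin{proof}
We use the usual iteration (cf.\ \cite{CCK}), which is nondegenerate because $m\ge\delta$. Let $U$ have initial value $u_0$ and norm at most $M$ in the class stated for $u$. Solve the first equation of \eqref{app} along characteristics, with $U$ in place of $u$. Then $0\le\rho\le n$, the support of $\rho$ is transported, and
\begin{equation}\label{gradrho}
\ddt\|\nabla\rho\|_r\le C\|\nabla U\|_\infty\|\nabla\rho\|_r+C\|\rho\|_\infty\|\nabla^2U\|_r\qquad(r=2,4),
\end{equation}
with $C$ independent of $n$. For $T$ small in terms of $M$, this bounds $\rho$ in $H^1\cap W^{1,4}$ independently of $M$. Also $\|\rho_t\|_{L^2\cap L^4}\le C(M)$.

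Now solve the linear system $mu_t-\cL u=h\triangleq-\nabla P-mU\cdot\nabla U$. We have $\|h\|_2\le C+C(M)T^{1/4}$ and $\|h\|_4+\|h_t\|_{H^{-1}}\le C(M)$. Differentiating in time gives
\[
\ddt\int m|u_t|^2+\mu\|\nabla u_t\|_2^2\le C(M)\big(1+\|u_t\|_2^2\big).
\]
With \eqref{ADN}, this shows that $U\mapsto u$ preserves the ball of radius $M$, if $M$ is large and $T$ is small. For two inputs, the difference of the densities is bounded in $L^\infty L^2$ by $C(M)T^{1/2}$ times the difference of the inputs in $L^2H^1$. The energy estimate then makes the map a contraction in $L^\infty L^2\cap L^2H^1$ for small $T$. Continuity in time of the fixed point follows from the two equations.
\end{proof}

\subsection{The boundary operator}

Let $\Gamma=\frac1{2\pi}\log|\cdot|$. For $f\in L^2$ with compact support in $\Omega$, put $\Phi=\Gamma*f$, $\Psi(x)=\Phi(x^*)$ and
\begin{equation}\label{V}
\cV f\triangleq\nabla\Phi+(-\partial_1\Psi,\partial_2\Psi)-2(1-2\kappa)x_2\nabla\partial_2\Psi.
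\end{equation}
Thus, with an absolute constant $C$,
\begin{equation}\label{ker}
\cV f(x)=\int\big(\nabla\Gamma(x-y)+\mathcal R(x,y)\big)f(y)\,dy,\qquad
|\nabla_x^j\mathcal R|\le C|x-y^*|^{-1-j}\quad(j=0,1,2).
\end{equation}

\begin{lemma}\label{lV}
We have $\cV f\in D_0^1$ and
\[
\cL\cV f=\nu\nabla f,\qquad\divv\cV f=f-\kappa\cB f,\qquad\|\nabla\cV f\|_p\le Cp\|f\|_p\quad(2\le p<\infty),
\]
where $C$ is absolute.
\end{lemma}
\begin{proof}
On the wall, $\partial_1\Psi=\partial_1\Phi$ and $\partial_2\Psi=-\partial_2\Phi$, so $\cV f$ vanishes there. It decays at infinity by \eqref{ker}. In $\Omega$ we have $\Delta\Psi=0$ and $-4\partial_2^2\Psi=\cB f$. Hence
\[
\divv\cV f=f+4\kappa\partial_2^2\Psi=f-\kappa\cB f,\qquad\Delta\cV f=\nabla f+(1-2\kappa)\nabla\cB f.
\]
Since $\mu(1-2\kappa)=(\mu+\lambda)\kappa$, it follows that $\cL\cV f=\nu\nabla f$. The $L^p$ bound for $\nabla^2\Phi$ is the Calder\'on--Zygmund inequality. For the remainder, use $\int_\R|x-y^*|^{-2}dy_1=\pi/(x_2+y_2)$ and Hilbert's inequality, whose constant is $\pi/\sin(\pi/p)$.
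\end{proof}

\begin{lemma}\label{lnum}
For $1<q<\infty$ we have $\fb(q)\le2/\sin(\pi/q)$. For $3\le q\le4$ we have $\fb(q)<1.94$.
\end{lemma}
\begin{proof}
With $s=x_2+y_2$ and $z=x_1-y_1$, we have $K=\frac2\pi\partial_z\frac{z}{s^2+z^2}$. So the positive and negative parts $K_\pm$ both have integral $2/(\pi s)$ in $z$. Let $f\ge0$ and $\|f\|_q=1$, and put
\[
\tau=y_2/x_2,\qquad A=f(x),\qquad B=\tau^{1/q}f(y).
\]
Then $\int f^{q-1}\cB f=\iint K\tau^{-1/q}A^{q-1}B$. The formula $\int_0^\infty\frac{\tau^{-b}}{1+\tau}d\tau=\frac\pi{\sin\pi b}$, used with $b=1/q$ and $b=1-1/q$, gives
\begin{equation}\label{schur}
\iint K_\pm\tau^{-1/q}A^q=\iint K_\pm\tau^{-1/q}B^q=\frac2{\sin(\pi/q)}.
\end{equation}
Discarding $K_-$ and using Young's inequality proves the first claim.

Now let $3\le q\le4$. We have
\begin{equation}\label{elem}
-\tfrac{32}{729}B^q\le A^{q-1}B-\tfrac23(AB)^{q/2}\le\tfrac38A^q.
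\end{equation}
For the upper bound put $r=B/A$. Then $r-\frac23r^{q/2}$ is at most $r-\frac23r^2\le\frac38$ if $r\le1$, and at most $r-\frac23r^{3/2}\le\frac13$ if $r\ge1$. For the lower bound put $r=(A/B)^{q/2-1}$. The quantity $r^{q/(q-2)}(\frac23-r)$ is positive only for $r<\frac23$, and there it is at most $r^2(\frac23-r)\le\frac{32}{729}$.

It remains to estimate
\[
I\triangleq\iint K\tau^{-1/q}(AB)^{q/2}=\iint K\tau^bg(x)g(y),\qquad g=f^{q/2},\quad b=\frac12-\frac1q\le\frac14.
\]
The Fourier transform of $K$ in $z$ is $2|\xi|e^{-|\xi|(x_2+y_2)}$. At each frequency $\xi$, therefore, $I$ is the quadratic form on $L^2(0,\infty)$ of
\[
\tfrac12(\phi_+\otimes\phi_-+\phi_-\otimes\phi_+),\qquad\phi_\pm=(2|\xi|)^{1/2}x_2^{\pm b}e^{-|\xi|x_2}.
\]
The largest eigenvalue of this operator is $\frac12(\langle\phi_+,\phi_-\rangle+\|\phi_+\|\|\phi_-\|)$. Here $\langle\phi_+,\phi_-\rangle=1$, and Euler's reflection formula gives $\|\phi_+\|^2\|\phi_-\|^2=2\pi b/\sin(2\pi b)\le\pi/2$. Since $\|g\|_2=1$, we get $I\le\frac12(1+\sqrt{\pi/2})$. Together with \eqref{schur} and \eqref{elem}, this yields
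\[
\fb(q)\le\frac{1+\sqrt{\pi/2}}3+2\sqrt2\Big(\frac38+\frac{32}{729}\Big)<0.752+1.185<1.94.\qedhere
\]
\end{proof}

Since $\kappa\le\frac12$, Lemma \ref{lnum} proves the admissibility statements of Theorem \ref{t1}. For the last of them, note that $3\gamma<\theta<3\gamma/(4\kappa)$ implies $q=1+\theta/\gamma<1/\kappa$, so that $\sin(\pi/q)\ge2/q>2\kappa$.

\section{\textit{A priori} estimates}\label{s3}

Let $(\rho,u)$ solve \eqref{app} on its maximal interval, with $\rho_0,u_0\in C_c^\infty(\Omega)$. Define
\begin{align*}
E&\triangleq\int\Big(\frac12m|u|^2+\frac P{\gamma-1}\Big)dx,&D&\triangleq\|\nabla u\|_2^2+\|P\|_2^2,\\
X&\triangleq\|\sqrt m\dot u\|_2^2+\|P\|_3^3,&Z&\triangleq\|\nabla\dot u\|_2^2+\|P\|_4^4,
\end{align*}
and $w\triangleq u-\cV(P/\nu)$. By Lemma \ref{lV}, the identity \eqref{divu} holds, and
\begin{equation}\label{w}
\cL w=m\dot u,\qquad\|\nabla w\|_2^2\le CD,\qquad\|\nabla u\|_q\le\|\nabla w\|_q+C\|P\|_q\quad(2\le q<\infty).
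\end{equation}

\begin{proposition}\label{p}
There is $\varepsilon>0$, depending only on $a,\gamma,\mu,\lambda$, with the following property. Suppose that $E(0)^{\gamma-1}D(0)\le2\varepsilon$, that $\delta E(0)\le\varepsilon$, and that $n$ is large in terms of $\delta$ and the data. Then the solution is global, and
\begin{gather}
E(t)+\big(1-C\sqrt{\delta E(0)}\big)\int_0^t\big(\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\divv u\|_2^2\big)ds\le E(0),\label{p1}\\
D+tX\le C\min\{D(0),E(0)/t\},\qquad\int_0^\infty\big(X+\|\nabla u\|_3^3+tZ\big)dt\le CD(0).\label{p2}
\end{gather}
For admissible $\theta$,
\begin{equation}\label{p3}
\|\rho(t)\|_\theta^\theta\le Ce^{Co_\delta}\big(\min\{\|\rho_0\|_\theta^\theta,E(0)t^{1-\theta/\gamma}\}+o_\delta\big),
\end{equation}
where $o_\delta\to0$ as $\delta\to0$, uniformly for bounded $t$ and $D(0)$.
\end{proposition}

We prove this through five lemmas, in which the hypotheses of the proposition are in force.

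\begin{lemma}\label{l31}
The energy $E$ is nonincreasing, and \eqref{p1} holds.
\end{lemma}
\begin{proof}
Test the momentum equation with $u$ and use \eqref{appid}. The terms containing $\sigma$ have a favourable sign. By \eqref{GN},
\[
E'+\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\divv u\|_2^2\le\frac\delta2\int|u|^2\divv u\le C\delta\|u\|_2\|\nabla u\|_2^2\le C\sqrt{\delta E}\,\|\nabla u\|_2^2.
\]
For small $\varepsilon$, the claim follows by continuity.
\end{proof}

Set $\omega\triangleq\frac\gamma{2\gamma-1}\in(\frac12,1)$ and $\Xi\triangleq(E^{\gamma-1}D)^{\frac1{2\gamma-1}}+\sqrt{\delta E}$.

\begin{lemma}\label{l32}
For $4\le s<\infty$,
\begin{gather}
D^2\le CEX,\qquad X^2\le CDZ,\qquad DX\le CEZ,\label{int}\\
\|\nabla w\|_s\le C\|\rho\|_{s/2}^{1/2}X^{1/2}+CD^{\frac1s}(\delta X)^{\frac12-\frac1s},\label{ws}\\
\|\nabla w\|_3^3\le C\,\Xi X,\qquad\|\nabla w\|_4^4\le C\,\Xi^2Z.\label{w34}
\end{gather}
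\end{lemma}
\begin{proof}
Testing the momentum equation at a fixed time with $u$ and with $\dot u$ gives
\[
\|\nabla u\|_2^2\le C\sqrt{EX}+C\|P\|_2^2,\qquad\|\sqrt m\dot u\|_2^2\le C\sqrt D\,\|\nabla\dot u\|_2.
\]
Also $\|P\|_2^4\le\|P\|_1\|P\|_3^3$ and $\|P\|_3^3\le\|P\|_2\|P\|_4^2$. This proves the first two inequalities in \eqref{int}, and their product gives the third.

Write $w=w_1+w_2$, where $w_1\in D_0^1$ solves $\cL w_1=\rho\dot u$. Such a $w_1$ exists because $\rho$ has compact support. With $\frac1r=\frac12+\frac1s$, \eqref{ADN} gives
\[
\|\nabla^2w_1\|_r\le C\|\rho\|_{s/2}^{1/2}X^{1/2},\qquad\|\nabla^2w_2\|_2\le C\sqrt{\delta X}.
\]
Lemma \ref{lsum} now yields \eqref{ws}.

Take $s=4\gamma$, so that $\|\rho\|_{s/2}^{1/2}\le CD^{1/s}$. Then \eqref{ws} gives $\|\nabla w\|_s^s\le CDH^{s-2}$, where $H=X^\omega+\sqrt{\delta X}$. Interpolating with $\|\nabla w\|_2^2\le CD$, we obtain $\|\nabla w\|_q^q\le CDH^{q-2}$ for $q=3,4$. Finally, by \eqref{int},
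\[
DH\le C\big(D^{2\omega-1}E^{1-\omega}+\sqrt{\delta E}\big)X=C\,\Xi X,\qquad DH^2\le C\,\Xi^2X^2/D\le C\,\Xi^2Z.\qedhere
\]
\end{proof}

\begin{lemma}\label{l33}
The bounds \eqref{p2} hold. Moreover, $X(t)+\int_0^tZ\le CX(0)$.
\end{lemma}
\begin{proof}
Let $q\ge3$ and $\kappa\fb(q)<1$. By \eqref{appid},
\[
\ddt\int P^{q-1}\le-(\gamma(q-1)-1)\int P^{q-1}\divv u.
\]
Inserting \eqref{divu}, we get
\begin{equation}\label{Pq}
\ddt\int P^{q-1}+c\int P^q\le C\int P^{q-1}|\nabla w|.
\end{equation}
By Lemma \ref{lnum}, this applies to $q=3$ and $q=4$ for all viscosities. Young's inequality and \eqref{w34} then give
\begin{equation}\label{P34}
\ddt\|P\|_2^2+c\|P\|_3^3\le C\,\Xi X,\qquad\ddt\|P\|_3^3+c\|P\|_4^4\le C\,\Xi^2Z.
\end{equation}

\textbf{Estimate for $D$.} We follow Hoff \cite{H95}. Write $m\dot u^i=\partial_jT_{ij}$, where $T=\mu\nabla u+((\mu+\lambda)\divv u-P)I$. Test with $\dot u$. The material derivative of $\nabla u$ is $\nabla\dot u+O(|\nabla u|^2)$. Hence, by \eqref{appid}, \eqref{w} and \eqref{w34},
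\begin{align*}
\ddt\int\Big(\frac\mu2|\nabla u|^2+\frac{\mu+\lambda}2(\divv u)^2-P\divv u\Big)+\|\sqrt m\dot u\|_2^2
&\le C\int\big(|\nabla u|^3+P|\nabla u|^2\big)\\
&\le C\,\Xi X+C\|P\|_3^3.
\end{align*}
Add a large multiple of the first inequality in \eqref{P34}. We obtain a functional $\widetilde D$, comparable to $D$, with $\widetilde D'+2cX\le C\,\Xi X$. For small $\varepsilon$, Lemma \ref{l31} and a continuity argument show that
\begin{equation}\label{LD}
\widetilde D'+cX\le0,\qquad\Xi\le C\varepsilon^{\frac1{2\gamma-1}}+\sqrt\varepsilon.
\end{equation}

\textbf{Estimate for $X$.} Apply $\partial_t+\divv(u\,\cdot)$ to $m\dot u^i=\partial_jT_{ij}$. The right side becomes
\[
\partial_j\big(\dot T_{ij}+T_{ij}\divv u-T_{ik}\partial_ku^j\big)=(\cL\dot u)^i+\partial_jG_{ij},\qquad|G|\le C\big(|\nabla u|^2+P|\nabla u|\big).
\]
We may test with $\dot u$, because $\dot u\in L^2H_0^1$ and $\partial_t\dot u\in L^2H^{-1}$. By \eqref{appid}, \eqref{w} and \eqref{w34},
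\[
\ddt\|\sqrt m\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\le C\,\Xi^2Z+C\|P\|_4^4+C\int\big(\delta+\rho1_{\{\rho>n/2\}}\big)|\nabla u||\dot u|^2.
\]
By \eqref{GN} and \eqref{int}, the term with $\delta$ is at most $C\sqrt{\delta DXZ}\le C\sqrt{\delta E}\,Z$. For the last term, take $r=\gamma+1\in(2,2\gamma)$ and $b=\frac12-\frac1r$. It is at most
\[
C\sqrt D\,\|\rho1_{\{\rho>n/2\}}\|_r\|\dot u\|_{2/b}^2
\le Cn^{1-\frac{2\gamma}r}D^{\frac12+\frac1r}(X/\delta)^bZ^{1-b}
\le Cn^{1-\frac{2\gamma}r}\delta^{-b}D(0)^{\frac2r}E(0)^bZ.
\]
The coefficient of $Z$ tends to $0$ as $n\to\infty$. Add a large multiple of the second inequality in \eqref{P34}. For small $\varepsilon$ and large $n$ we obtain a functional $\widetilde X$, comparable to $X$, with
\begin{equation}\label{LX}
\widetilde X'+cZ\le0.
\end{equation}

\textbf{Decay.} By \eqref{int} and \eqref{LD}, $\widetilde D'\le-c\widetilde D^2/E(0)$. Thus $D\le C\min\{D(0),E(0)/t\}$. Since $\widetilde X$ is nonincreasing, $tX(t)\le C\int_{t/2}^tX\le CD(t/2)$. Multiplying \eqref{LX} by $t$ and integrating gives $\int tZ\,dt\le C\int X\,dt\le CD(0)$. Lastly, $\|\nabla u\|_3^3\le CX$ by \eqref{w} and \eqref{w34}.
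\end{proof}

\begin{lemma}\label{l34}
The bound \eqref{p3} holds.
\end{lemma}
\begin{proof}
Put $q=1+\theta/\gamma$, $s=2\theta$, $y=\int P^{q-1}$ and $z=\int P^q$. Since $(q-1)/s=1/(2\gamma)$, the inequalities of H\"older and Young give
\[
C\int P^{q-1}|\nabla w|\le Cy^{1-\frac qs}z^{\frac1{2\gamma}}\|\nabla w\|_s\le\frac c2z+C\big(y^{1-\frac qs}\|\nabla w\|_s\big)^{2\omega}.
\]
In \eqref{ws} we have $\|\rho\|_{s/2}^{1/2}=Cy^{1/s}$, and $2\omega(1-\frac{q-1}s)=1$. Also $y^{q-1}\le\|P\|_1z^{q-2}$. So \eqref{Pq} becomes
\[
y'+cE(0)^{-\frac1{q-2}}y^{1+\frac1{q-2}}\le C(X^\omega+h)y+Ch,\qquad h\triangleq\big(D^{\frac1s}(\delta X)^{\frac12-\frac1s}\big)^{2\omega}.
\]
Because $\frac12<\omega<1$, \eqref{p2} implies
\[
\int X^\omega dt\le C\int_0^\infty\min\Big\{\frac{D(0)}t,\frac{E(0)}{t^2}\Big\}^\omega dt\le CD(0)^{2\omega-1}E(0)^{1-\omega}\le C.
\]
The power of $X$ in $h$ is less than $1$, so $o_\delta\triangleq\int_0^th$ tends to $0$ as stated. Now multiply by $\exp(-C\int_0^t(X^\omega+h))$ and compare with $\bar y+C\int_0^th$, where $\bar y$ solves the corresponding equation with zero right side and $\bar y(0)=y(0)$. Since $\bar y\le\min\{y(0),CE(0)t^{2-q}\}$, this proves \eqref{p3}.
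\end{proof}

\begin{lemma}\label{l35}
Suppose that $D\le M$ on $[0,T]$. The constants below may depend on $M$ and $R$, but not on $\delta$ or $n$.
\begin{enumerate}
\item[(i)] If $\rho\le M$ and $G\triangleq e+\|\nabla\rho\|_4$, then both $\|\nabla u\|_\infty$ and $(\log G)'$ are at most $C(\|m\dot u\|_4+\log G)$.
\item[(ii)] If $\supp\rho\subset B_R^+$, then $\|\nabla w\|_\infty\le CD^b(1+Z)^{\frac12-b}$ with $b=\frac{\gamma-1}{4\gamma}$.
\item[(iii)] If both hypotheses hold, then $\|m\dot u\|_4\le C(1+Z)^{7/16}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{GN} and \eqref{ADN}, $\|\nabla w\|_\infty\le C(1+\|m\dot u\|_4)$. Apply the second inequality of \eqref{GN} to $\nabla\cV P$, with $r=4$, $p=2\log G$ and radius $G^{-2}$. By Lemma \ref{lV} and \eqref{ADN}, this gives $\|\nabla\cV P\|_\infty\le C\log G$. The bound on $(\log G)'$ follows from \eqref{gradrho} and $\|\nabla^2u\|_4\le C(\|m\dot u\|_4+G)$.

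(ii) By \eqref{int}, $X\le C\sqrt Z$. Hence $\|\delta\dot u\|_p\le C(1+Z)^{1/2}$ for $2\le p<\infty$. By \eqref{Poin}, $\|\rho\dot u\|_{\gamma+1}\le C\|\rho\|_{2\gamma}\|\nabla\dot u\|_2$. Now use \eqref{ADN} and the inequality $\|\nabla w\|_\infty\le C\|\nabla w\|_2^{2b}\|\nabla^2w\|_{\gamma+1}^{1-2b}$, which follows from \eqref{GN}.

(iii) Interpolate between $\|m\dot u\|_2\le CZ^{1/4}$ and $\|m\dot u\|_6\le C(1+Z)^{1/2}$.
\end{proof}

The right sides in (ii) and (iii) are integrable in time, because H\"older's inequality gives
\begin{equation}\label{Zs}
\int_0^T(1+Z)^sdt\le C(s,T)\Big(\int_0^Tt(1+Z)\,dt\Big)^s\qquad(0<s<\tfrac12).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p}]
By Lemmas \ref{l31}, \ref{l33} and \ref{l34}, only global existence remains. For fixed $\delta$ and $n$, Lemma \ref{l33} bounds $m\dot u$ in $L^\infty L^2\cap L^2L^4$ on bounded time intervals. Since $\rho\le n$, Lemma \ref{l35}(i) bounds $\nabla\rho$ in $L^\infty L^4$ and $\nabla u$ in $L^1L^\infty$. The support of $\rho$ therefore stays bounded, and $\rho$ is bounded in $H^1\cap W^{1,4}$. By \eqref{ADN} and Lemma \ref{l31}, $u$ is bounded in $H^2$. Lemma \ref{lloc} then continues the solution.
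\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

We first give a version of the compactness argument of Lions \cite{Li}.

\begin{lemma}\label{lcomp}
Let $(\rho_k,u_k)$ be either intermediate solutions on $[0,T]$, or solutions of \eqref{app} with $\delta_k\to0$, $n_k\to\infty$ and $\sqrt{\delta_k}\dot u_k$ bounded in $L^2L^2$. Assume that $\cN_T(\rho_k,u_k)$ is bounded, and that $(\rho_k,\rho_ku_k)(0)\to(\rho_0,\rho_0u_0)$ in $L^1_\loc(\overline\Omega)$. Then a subsequence converges to an intermediate solution $(\rho,u)$ with data $(\rho_0,u_0)$, in the following sense:
\begin{itemize}
\item $\rho_k\to\rho$ a.e.\ and in $C([0,T];L^{2\gamma}_{\rm weak})$;
\item $\sqrt{\rho_k}u_k$, $\nabla u_k$, $\sqrt{\rho_k}\dot u_k$ and $\nabla\dot u_k$ converge in $\mathcal D'$ to the corresponding expressions in $(\rho,u)$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case put $\sigma_k=\delta_k=0$. We pass to subsequences freely. For $\tau>0$, the derivative $\partial_tu_k=\dot u_k-u_k\cdot\nabla u_k$ is bounded in $L^2(B_R^+\times(\tau,T))$. By the Aubin--Lions lemma and \eqref{Poin}, $u_k\to u$ in $L^p(B_R^+\times(0,T))$ for all $p,R<\infty$. Hence $\dot u_k\rightharpoonup\dot u$ in $L^2(\tau,T;D_0^1)$.

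We have $\delta_k\dot u_k\to0$ in $L^2L^2$. Since $\sigma_k\le|\divv u_k|1_{\{\rho_k>n_k/2\}}$ and $2\gamma>2$, we also have $\sigma_k\rho_k^{1+c}\to0$ in $L^\infty L^{1+c}$ for some $c>0$. The equations now give $\rho_k\to\rho$ in $C([0,T];L^{2\gamma}_{\rm weak})$ and $\rho_ku_k\to\rho u$ in $C([0,T];\mathcal D')$. The limit solves \eqref{NS} with $\overline P$ in place of $P$, where a bar denotes a weak limit.

The flux $F_k=\nu\divv u_k-P_k$ is bounded in $L^\infty L^2$ and solves $\Delta F_k=\divv(m_k\dot u_k)$. It is therefore bounded in $L^2W^{1,4/3}_\loc(\Omega)$. Since $\rho_k\to\rho$ in $C([0,T];W^{-1,4}_\loc)$, we get $\overline{\rho F}=\rho\overline F$. By the monotonicity of the pressure,
\[
\nu\big(\overline{\rho\divv u}-\rho\divv u\big)=\overline{\rho P}-\rho\overline P\ge0.
\]
Subtract the renormalized equation for $\rho\log\rho$ from the limit of those for $\rho_k\log\rho_k$. The function $d=\overline{\rho\log\rho}-\rho\log\rho\ge0$ then satisfies $d_t+\divv(du)\le0$ in $\R^2\times(0,T)$, with zero initial value. By \eqref{cut}, $d=0$. Strict convexity gives $\rho_k\to\rho$ a.e. This identifies $\overline P$ and the remaining limits, and $\cN_T(\rho,u)<\infty$ by lower semicontinuity.
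\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\rho_0^k\in C_c^\infty(\Omega)$ be a mollification of $\rho_01_{B_k^+\cap\{x_2>1/k\}}$. By \eqref{Poin} we can take it so fine that $\int\rho_0^k|u_0|^2\le\int\rho_0|u_0|^2+1/k$ and $\rho_0^k\to\rho_0$ in $L^{2\gamma}$. Note that $\|\rho_0^k\|_p\le\|\rho_0\|_p$ for all $p$. Next choose $u_0^k\in C_c^\infty(\Omega)$ with
\[
\|\nabla(u_0^k-u_0)\|_2^2+\int\rho_0^k|u_0^k-u_0|^2\le1/k.
\]
Then choose $\delta_k$ with $\delta_k(1+\|u_0^k\|_2^2)\le1/k$, and finally $n_k\ge k$ as large as Proposition \ref{p} requires.

These data satisfy $\limsup E(0)\le E_0$ and $\limsup D(0)\le D_0$. So Proposition \ref{p} applies for large $k$. Lemma \ref{lcomp} and a diagonal argument give a global intermediate solution. The estimates follow from \eqref{p1}--\eqref{p3} by lower semicontinuity. The statements on admissibility were proved after Lemma \ref{lnum}.
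\end{proof}

To complete Remark \ref{r1}, suppose also that $\bar x^{\alpha_0}\rho_0\in L^1$ and $\rho_0\in L^\theta$, with $\theta$ admissible. Since $|u\cdot\nabla\bar x^{\alpha_0}|\le Cg\,\bar x^{\alpha_0}$, testing the continuity equation with $\bar x^{\alpha_0}\psi_R$ gives $\bar x^{\alpha_0}\rho\in L^\infty(0,T;L^1)$. This tightness gives conservation of mass. It also upgrades the local continuity in time to $\rho\in C([0,T];L^q)$ for $1\le q<\theta$, and to $\rho,\rho u\in C([0,T];H^{-1})$. Finally,
\[
\int|x|\rho(t)\le\int|x|\rho_0+t\sqrt{2E_0\|\rho_0\|_1},
\]
so half of the mass stays in a half-disk of radius $O(1+t)$.

\section{Proof of Theorem \ref{t2}}\label{s5}

In this section $c$ and $C$ depend only on $\gamma$, unless stated otherwise. Fix $s_0\in(0,\frac12)$ so small that
\begin{equation}\label{s0}
(\gamma+1)(1-s_0)-(\gamma-1)(1+s_0)e^{s_0}\ge1,\qquad
\gamma(1-s_0)-\frac{\gamma+1}2(1+s_0)\ge\frac{\gamma-1}4.
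\end{equation}
Define
\[
\vartheta\triangleq\min\Big\{1,\frac{\gamma-1}{32}\Big\},\quad L_0\triangleq\frac{40\gamma}{s_0},\quad
L_1\triangleq\max\Big\{\frac{8\gamma}{\gamma-1},16L_0^2\Big\},\quad L_2\triangleq L_0+6(2L_1+1).
\]
These depend only on $\gamma$. Put also $p_*\triangleq P(\hat\rho)/\nu$ and $T_*\triangleq s_0/(\gamma p_*)$.

\subsection{A system of ordinary differential inequalities}

Let $\alpha>0$ and $N\ge1/\alpha$. Given continuous functions $\beta_0,\dots,\beta_N$ of time, define
\begin{equation}\label{defs}
\begin{gathered}
S_j=\sum_{k<j}\beta_k,\qquad A_j=\exp\int_0^tS_j,\qquad
J_j=\Big(1+\gamma p_*e^{-\vartheta\alpha j}\int_0^tA_j^\gamma\Big)^{1/\gamma},\\
p_j=p_*e^{-\vartheta\alpha j}(A_j/J_j)^\gamma,\qquad\zeta_j=L_0e^{-\alpha j}A_jJ_j,\qquad b_j=\alpha\zeta_jp_j.
\end{gathered}
\end{equation}
In the application, $\beta_j$ is the rate of compression that column $j$ induces at the origin. Column $j$ is shortened by the factor $A_j$ and widened by the factor $J_j$. Its pressure is about $\nu p_j$, and its aspect ratio is proportional to $\zeta_j$. Differentiation gives
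\begin{equation}\label{ode}
\frac{J_j'}{J_j}=p_j,\qquad\frac{p_j'}{p_j}=\gamma(S_j-p_j),\qquad\frac{\zeta_j'}{\zeta_j}=S_j+p_j,\qquad
\frac{b_j'}{b_j}=(\gamma+1)S_j-(\gamma-1)p_j.
\end{equation}

\begin{lemma}\label{lode}
Let $\alpha$ be small in terms of $\gamma$, and let $\tau\le T_*$. Assume that
\[
|\beta_j-b_j|\le s_0b_j,\qquad\zeta_j\le L_2\qquad\text{on }[0,\tau],\quad0\le j\le N.
\]
Then $\tau<T_*$, and $p_j(t)\le25/(\tau-t)$ for $t<\tau$. If in addition $\max_j\zeta_j(\tau)=L_2$, then
\begin{equation}\label{grow}
\zeta_j(\tau)\ge\frac14,\qquad p_j(\tau)\ge c\,\alpha p_*\exp\frac{\alpha j}{8L_1}\qquad(1\le j\le N).
\end{equation}
\end{lemma}
\begin{proof}
Put $B_j=\sum_{k<j}b_k$, so that $|S_j-B_j|\le s_0B_j$. The functions $A_j$, $J_j$ and $\zeta_j$ are nondecreasing.

\textbf{Step 1. Neighbouring columns.} Let $d_j=\log(A_{j+1}/A_j)=\int_0^t\beta_j$. It is nondecreasing. Since $\zeta_jp_j\le\zeta_j'$, we have $0\le d_j\le2\alpha\zeta_j$. The definition of $J_j$ gives $e^{-\alpha}\le J_{j+1}/J_j\le e^{d_j}$. Therefore
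\begin{equation}\label{neigh}
d_j-2\alpha\le\log\frac{\zeta_{j+1}}{\zeta_j}\le2d_j-\alpha\le\alpha(4\zeta_j-1).
\end{equation}
Likewise $|\log(b_{j+1}/b_j)|\le C\alpha$, which is at most $\log2$ for small $\alpha$.

\textbf{Step 2. A Riccati inequality.} Let $\tilde b_k=e^{\gamma p_*t}b_k$ and $\tilde B_k=e^{\gamma p_*t}B_k$. We show by induction that $\tilde B_k$ is nondecreasing. This is clear for $k=0$. If it holds for $k$, the equation for $p_k$ gives
\begin{equation}\label{pB}
p_k\le p_*+(1+s_0)\tilde B_k\le p_*+(1+s_0)e^{s_0}B_k.
\end{equation}
By \eqref{ode} and \eqref{s0}, it follows that $\tilde b_k'\ge B_k\tilde b_k\ge\frac12\tilde B_k\tilde b_k$. This completes the induction.

By Step 1, $\sum_k\tilde b_k^2\le4\sum_{k<N}\tilde b_k\tilde b_{k+1}$. Hence $\tilde B=\sum_{k\le N}\tilde b_k$ satisfies
\[
\tilde B'\ge\frac12\sum_{i<k}\tilde b_i\tilde b_k\ge\frac1{12}\tilde B^2,\qquad\text{so that}\qquad\tilde B(t)\le\frac{12}{\tau-t}.
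\]
Since $N\ge1/\alpha$, summing a geometric series gives $\frac13L_0p_*\le\tilde B(0)\le2L_0p_*$. Thus $\tau\le36/(L_0p_*)<T_*$. The upper bound on $p_j$ follows from \eqref{pB}.

\textbf{Step 3. Comparison of pressure and compression.} We claim that
\begin{equation}\label{key}
B_j\le L_1p_j\qquad\text{whenever }\zeta_j\ge\tfrac14.
\end{equation}
This is trivial for $j=0$. For $j\ge1$, \eqref{ode} gives
\[
B_j'\le(\gamma+1)(1+s_0)\sum_{k<j}b_kB_k\le\frac{\gamma+1}2(1+s_0)B_j^2.
\]
By \eqref{s0}, the ratio $R_j=B_j/p_j$ therefore obeys $(\log R_j)'\le-\frac{\gamma-1}4B_j+\gamma p_j$. Whenever $R_j\ge8\gamma/(\gamma-1)$, the right side is at most $-\frac{\gamma-1}8B_j\le-2\vartheta S_j$. Since $R_j(0)\le2L_0e^{\vartheta\alpha j}$, we obtain
\[
R_j\le\max\Big\{\frac{8\gamma}{\gamma-1},\ 2L_0\big(e^{\alpha j}A_j^{-2}\big)^\vartheta\Big\}.
\]
Now $J_j\le(1+s_0)^{1/\gamma}A_j\le2A_j$. So $\zeta_j\ge\frac14$ implies $e^{\alpha j}A_j^{-2}\le8L_0$, and \eqref{key} follows.

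\textbf{Step 4. The final time.} Suppose that $\zeta_j(\tau)=L_2$ for some $j<N$. While $\zeta_j$ runs from $L_0$ to $L_2$, \eqref{key} gives $\zeta_j'\le(2L_1+1)p_j\zeta_j$. Hence
\[
d_j(\tau)\ge\frac\alpha2\cdot\frac{L_2-L_0}{2L_1+1}=3\alpha.
\]
By \eqref{neigh} this forces $\zeta_{j+1}(\tau)>L_2$, which is excluded. Thus $\zeta_N(\tau)=L_2$.

By \eqref{neigh} again, $\zeta_j\le\frac14$ implies $\zeta_{j+1}\le\frac14$. So $\zeta_j(\tau)>\frac14$ for every $j$. At time $\tau$, \eqref{key} now gives
\[
B_{j+1}=B_j+\alpha\zeta_jp_j\ge\Big(1+\frac\alpha{4L_1}\Big)B_j.
\]
Step 2 gives $B_1(\tau)\ge e^{-s_0}\alpha L_0p_*$. Since $p_j\ge B_j/L_1$, \eqref{grow} follows.
\end{proof}

\subsection{The columns}

Let $\eta\in(0,\frac1{100\gamma})$ be a small number, to be fixed in terms of $\gamma$ alone. Set
\[
\alpha\triangleq\frac{2\kappa\eta^2}{\pi L_2},\qquad\ths\triangleq\frac{56\gamma L_1}\alpha.
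\]
Thus $\Theta=\kappa\ths$ depends only on $\gamma$. In addition to \eqref{defs}, define
\[
\xi_j=\eta^2\zeta_j/L_2,\qquad Y_j=16^{-j}\ell/A_j,\qquad r_j=(\nu p_j/a)^{1/\gamma}.
\]
Then $b_j=\frac{2\kappa}\pi\xi_jp_j$, and $r_j\xi_jY_j^2$ is constant in time. The values at $t=0$ do not depend on the $\beta_k$.

Choose $\phi\in C_c^\infty((-1,1)\times(1,2))$, even in its first variable, with $0\le\phi\le1$ and $\int\phi\ge2(1-\eta)$. Put
\begin{equation}\label{data}
\rho_0^{(N)}\triangleq\sum_{j=0}^Nr_j(0)\,\phi\Big(\frac{x_1}{\xi_j(0)Y_j(0)},\frac{x_2}{Y_j(0)}\Big),\qquad
\rho_0\triangleq\lim_{N\to\infty}\rho_0^{(N)}.
\end{equation}
The summands have disjoint supports in $B_{3\ell}^+$. Their amplitudes are at most $\hat\rho e^{-\vartheta\alpha j/\gamma}$, and their widths are proportional to $(16e^\alpha)^{-j}$. Hence the series converges in a H\"older norm with a small exponent.

Let $N\ge1/\alpha$ and $0<\delta\le1$, and let $n$ be large. Let $(\rho,u)$ solve \eqref{app} with data $(\rho_0^{(N)},0)$. We have $E(0)+D(0)=O(\ell^2)$, so Proposition \ref{p} applies for small $\ell$, uniformly in $N$ and $\delta$. By uniqueness, $\rho$ and $u^2$ are even in $x_1$, and $u^1$ is odd.

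Let $\rho^j$ be the part of $\rho$ carried by the trajectories that start in the support of the $j$th summand. Set
\[
f^j\triangleq P(\rho^j)/\nu,\qquad\beta_j\triangleq\kappa\,\cB f^j(0).
\]
This determines all the quantities above. Define the rectangles
\[
Q_j(t)\triangleq\{|x_1|\le e^\eta\xi_jY_j,\ \ e^{-\eta}Y_j\le x_2\le2e^\eta Y_j\}.
\]
Let $\tau\le T_*$ be the largest time up to which
\begin{equation}\label{boot}
\zeta_j\le L_2,\qquad\supp\rho^j\subset Q_j,\qquad\rho^j\le e^\eta r_j\qquad(0\le j\le N).
\end{equation}

\begin{lemma}\label{lcol}
Let $\eta$ be small in terms of $\gamma$, and let $\ell$ be small in terms of $a,\gamma,\mu,\lambda,\hat\rho$. Then $\|P(t)\|_\infty\le50\nu/(\tau-t)$ for $t<\tau$, and
\begin{equation}\label{conc}
|Q_j(\tau)|^{\frac1\ths-1}\int_{Q_j(\tau)}\rho(\tau)\,dx\ge c_*e^{j/\ths}\qquad(1\le j\le N),
\end{equation}
where $c_*>0$ is independent of $j,N,\delta,n$. Moreover, on $[0,\tau]$,
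\begin{equation}\label{AJ}
1\le A_j,\,J_j\le L_2e^{\alpha j}.
\end{equation}
\end{lemma}
\begin{proof}
We work on $[0,\tau]$. Since $\xi_j\le\eta^2$, the kernel $K(0,\cdot)$ is positive on $Q_j$. So $\beta_j\ge0$. This gives $Y_{j+1}\le Y_j/16$ and, with \eqref{boot}, the bounds \eqref{AJ}. In particular $\rho\le2L_2\hat\rho e^{\alpha N}$. Taking $n$ larger than twice this number ensures that $\sigma=0$, so the mass of each $\rho^j$ is conserved.

\textbf{Step 1. The induced compression.} Let $g(s)=r_j^{-1}\rho^j(\xi_jY_js_1,Y_js_2)$. Then $\int g=\int\phi\ge2(1-\eta)$. By \eqref{boot}, $g\le e^\eta$, and $g$ is supported within distance $C\eta$ of $[-1,1]\times[1,2]$. Thus $g$ differs from the indicator of this rectangle by $O(\eta)$ in $L^1$. The integral of $s_2^{-2}$ over the rectangle is $1$, so
\[
\beta_j=\frac{2\kappa}\pi\xi_jp_j\int\frac{s_2^2-\xi_j^2s_1^2}{(s_2^2+\xi_j^2s_1^2)^2}\,g^\gamma\,ds=(1+O(\eta))\,b_j.
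\]
For small $\eta$, Lemma \ref{lode} therefore applies. In particular $\tau<T_*$.

\textbf{Step 2. The velocity on a column.} Let $W_j=\max\{|x_1|:x\in\supp\rho^j\}$ and
\[
e_j\triangleq\|\nabla w\|_\infty+p_j\xi_j\log\frac1{\xi_j}+\sum_{k=0}^N16^{-|j-k|}p_k\xi_k.
\]
We claim that on $\supp\rho^j$, with $C_1=C_1(\gamma)$,
\begin{equation}\label{vel}
|\divv u-f^j+S_j|+\Big|\frac{u^2}{x_2}+S_j\Big|\le C_1e_j,\qquad|u^1|\le\big(\|f^j\|_\infty+C_1e_j\big)W_j.
\end{equation}
Write $u=w+\sum_kv_k$ with $v_k=\cV f^k$. Each of these fields vanishes on the wall, and its first component vanishes on the axis $x_1=0$. Hence $|w^1|\le\|\nabla w\|_\infty|x_1|$ and $|w^2|\le\|\nabla w\|_\infty x_2$. For $v_k$ we use \eqref{ker} and $\int f^k\le Cp_k\xi_kY_k^2$.

\emph{Case $k<j$.} In $B_{Y_k/2}^+$ we have $|\nabla^2v_k|\le Cp_k\xi_k/Y_k$. By the vanishing just noted, the only nonzero entry of $\nabla v_k(0)$ is $\partial_2v_k^2(0)=\divv v_k(0)=-\beta_k$. In $B_{3Y_j}^+$, which contains $Q_j$, it follows that
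\[
\big|\nabla\big(v_k+(0,\beta_kx_2)\big)\big|\le C16^{k-j}p_k\xi_k.
\]
We integrate this horizontally from the axis for the first component, and vertically from the wall for the second. Summing over $k<j$ produces the terms $S_j$ in \eqref{vel}.

\emph{Case $k>j$.} On $Q_j$ we have $|v_k|/Y_j+|\nabla v_k|\le Cp_k\xi_k(Y_k/Y_j)^2$. The first component is again estimated by integrating from the axis.

\emph{Case $k=j$.} On $Q_j$ we have $|\divv v_j-f^j|=\kappa|\cB f^j|\le Cp_j\xi_j$. The part of $v_j$ coming from $\mathcal R$ has size at most $Cp_j\xi_jY_j$ and gradient at most $Cp_j\xi_j$, and its first component is odd. For the part $\nabla\Phi$, where $\Phi=\Gamma*f^j$, we have
\begin{align*}
|\partial_2\Phi|&\le Cp_j\int_{Q_j}\frac{dy}{|x-y|}\le Cp_j\xi_jY_j\log\frac1{\xi_j},\\
|\partial_1\Phi|&\le\frac{\|f^j\|_\infty}{2\pi}\int_{-W_j}^{W_j}\int_\R\frac{|x_1-y_1|}{|x-y|^2}\,dy_2\,dy_1=\|f^j\|_\infty W_j.
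\end{align*}
This proves \eqref{vel}.

\textbf{Step 3. Improvement of \eqref{boot}.} By Lemma \ref{l35}(ii), \eqref{Zs} and \eqref{p2}, we have $\int_0^\tau\|\nabla w\|_\infty\le\eta^2$ for small $\ell$, uniformly in $N,\delta,n$. Since $p_k\xi_k\le\xi_k'$ and $\xi_k\le\eta^2$,
\[
I_j(t)\triangleq C_1\int_0^te_j\le C\eta^2\log\frac1\eta\le\frac\eta4
\]
for small $\eta$. By \eqref{vel}, the ratio $x_2/Y_j$ changes by at most a factor $e^{\eta/4}$ along each trajectory in column $j$.

Define $\hat J_j$ and $\hat p_j$ by \eqref{defs}, with $A_je^{I_j}$ in place of $A_j$. Then
\[
J_j\le\hat J_j\le e^{I_j}J_j,\qquad\hat J_j'=\hat p_j\hat J_j,\qquad\hat p_j'=\gamma\hat p_j(S_j+C_1e_j-\hat p_j).
\]
Along trajectories, $\dot f^j=-\gamma f^j\divv u\le\gamma f^j(S_j+C_1e_j-f^j)$. By comparison, $f^j\le\hat p_j\le e^{\gamma I_j}p_j$, and so $\rho^j\le e^{\eta/4}r_j$. Next, \eqref{vel} gives $W_j'\le(\hat p_j+C_1e_j)W_j$ a.e. Therefore
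\[
W_j\le W_j(0)\hat J_je^{I_j}\le e^{\eta/2}\xi_jY_j.
\]
The last two conditions in \eqref{boot} thus hold with $\eta/2$ in place of $\eta$. As $\tau<T_*$, the maximality of $\tau$ forces $\max_j\zeta_j(\tau)=L_2$. Hence \eqref{grow} holds.

\textbf{Step 4. Conclusion.} The bound on $P$ follows from \eqref{boot} and Lemma \ref{lode}. At time $\tau$, conservation of mass gives $\int_{Q_j}\rho\ge\frac12r_j|Q_j|$. By \eqref{grow} and \eqref{AJ},
\[
r_j\ge c'e^{7j/\ths},\qquad|Q_j|\ge\xi_jY_j^2\ge c'(16e^\alpha)^{-2j}\ge c'e^{-6j},
\]
with $c'>0$ independent of $j,N,\delta,n$. These inequalities give \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $N\to\infty$, with $\delta_N\to0$ and $n_N\to\infty$ fast enough. As in Section \ref{s4}, a subsequence of the solutions $(\rho_N,u_N)$ converges to a global solution $(\rho,u)$ with data $(\rho_0,0)$ that satisfies the conclusions of Theorem \ref{t1}.

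We may assume that $\tau_N\to T\le T_*$. By \eqref{AJ}, we may also assume that for each $j$ the rectangles $Q_j(\tau_N)$ converge to a nondegenerate rectangle. The pressure bound of Lemma \ref{lcol} passes to the limit. Since $\rho_N(\tau_N)\rightharpoonup\rho(T)$ in $L^{2\gamma}$, so does \eqref{conc}.

H\"older's inequality now gives $\|\rho(T)\|_\ths\ge c_*e^{j/\ths}$ for every $j$. Hence $\rho(T)\notin L^\ths$, and in particular $T>0$. Because $\rho(T)\in L^\gamma$, we also have $\rho(T)\notin L^\theta$ for every $\theta\ge\ths$. Weak continuity in time and lower semicontinuity of the norm give $\|\rho(t)\|_\theta\to\infty$ as $t\to T$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

With finitely many columns, every solution exhibits the growth. The proof is a weak--strong uniqueness argument in the spirit of Germain \cite{Ge}.

\begin{lemma}\label{luniq}
Let $\ell$ and $c_*$ be as in Lemma \ref{lcol}, and let $N\ge1/\alpha$. Every intermediate solution on $[0,T_*]$ with data $(\rho_0^{(N)},0)$ satisfies $\sup_{t\le T_*}\|\rho(t)\|_\ths\ge c_*e^{N/\ths}$.
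\end{lemma}
\begin{proof}
\textbf{Step 1. A regular solution.} Keep $N$ fixed, and let $\delta\to0$ and $n\to\infty$ in Lemma \ref{lcol}. Along a subsequence, $\tau\to t_N$ and the solutions converge to an intermediate solution $(\bar\rho,\bar u)$. By \eqref{conc}, $\|\bar\rho(t_N)\|_\ths\ge c_*e^{N/\ths}$.

By \eqref{boot} and \eqref{AJ}, the approximate densities are uniformly bounded on $[0,\tau]$ and supported in a fixed compact set $\Sigma\subset\Omega$. Lemma \ref{l35}(i), (iii) and \eqref{Zs} then bound $\nabla\rho$ in $L^\infty L^4$ and $\nabla u$ in $L^{9/8}L^\infty$ on $[0,\tau]$. So on $[0,t_N]$,
\[
\supp\bar\rho\subset\Sigma,\qquad\bar\rho\in L^\infty W^{1,4},\qquad\nabla\bar u\in L^1L^\infty.
\]

\textbf{Step 2. Boundedness of any other solution.} Let $(\rho,u)$ be an intermediate solution with the same data. We show that $\rho=\bar\rho$ on $[0,t_N]$. Fix a compact neighbourhood $\Sigma'\subset\Omega$ of $\Sigma$. The support of $\rho$ spreads with integrable speed. By a continuity argument, it suffices to prove the equality on any interval $[0,T']\subset[0,t_N]$ on which $\supp\rho\subset\Sigma'$.

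On such an interval, $\cB P$ is bounded. The proof of Lemma \ref{l35}(ii) applies with $\delta=0$ and $\|\nabla\dot u\|_2^2$ in place of $Z$, and gives $\nabla w\in L^1L^\infty$. By \eqref{divu}, the negative part of $\divv u$ lies in $L^1L^\infty$. The renormalized continuity equation then shows that $\rho$ is bounded. Using \eqref{divu} again, $\divv u\in L^1L^\infty$.

\textbf{Step 3. The difference.} Put $\varrho=\rho-\bar\rho$ and $U=u-\bar u$. Then
\begin{gather*}
\varrho_t+\divv(\varrho u)=-\divv(\bar\rho U),\\
\rho(U_t+u\cdot\nabla U)-\cL U=-\nabla\big(P(\rho)-P(\bar\rho)\big)-\rho U\cdot\nabla\bar u-\varrho\bar a,
\end{gather*}
where $\bar a=\bar u_t+\bar u\cdot\nabla\bar u$. By \eqref{Poin}, $\|\divv(\bar\rho U)\|_2\le C\|\nabla U\|_2$. With constants depending on the two solutions, we obtain
\begin{gather*}
\|\varrho(t)\|_2^2\le Ct\int_0^t\|\nabla U\|_2^2\,ds,\\
\ddt\int\rho|U|^2+\mu\|\nabla U\|_2^2\le C\|\nabla\bar u\|_\infty\int\rho|U|^2+C\big(1+\|\nabla\bar a\|_2^2\big)\|\varrho\|_2^2.
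\end{gather*}
As $t\to0$, the function $\rho U=\rho u-\bar\rho\bar u-\varrho\bar u$ tends to $0$ weakly in $L^2(\Sigma')$, while $U(t)$ stays in a compact subset of $L^2(\Sigma')$. Hence $\int\rho|U|^2\to0$. Since $t\|\nabla\bar a\|_2^2$ is integrable, Gr\"onwall's inequality for $\int\rho|U|^2+\mu\int_0^t\|\nabla U\|_2^2$ gives $U=0$ and $\varrho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For each $k\ge1$, choose $\ell\le\frac13$ so small that Lemma \ref{lcol} applies and the data \eqref{data} have mass at most $2^{-k}M_0$. Then choose $N$ with $c_*e^{N/\ths}>k$. Call the resulting density $g_k\in C_c^\infty(B_1^+)$.

We claim that there is $R_k\ge2$ with the following property: no intermediate solution on $[0,T_*]$ that starts at rest, with initial density equal to $g_k$ on $B_{R_k}^+$, satisfies
\begin{equation}\label{k}
\cN_{T_*}(\rho,u)+\sup_{t\le T_*}\|\rho(t)\|_\ths\le k.
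\end{equation}
Otherwise there would be such solutions for a sequence of radii tending to infinity. Lemma \ref{lcomp} would give an intermediate solution with data $(g_k,0)$ and $\sup_t\|\rho(t)\|_\ths\le k$. This contradicts Lemma \ref{luniq}.

Choose points $z_k$ on the wall such that the half-disks $z_k+B_{R_k}^+$ are disjoint, and set $\rho_0=\sum_kg_k(\cdot-z_k)$. This density is smooth, lies between $0$ and $\hat\rho$, and has mass at most $M_0$.

Suppose that an intermediate solution with data $(\rho_0,0)$ had $\rho\in L^\infty(0,T_*;L^\theta)$ for some $\theta\ge\ths$. By interpolation with $L^\gamma$ and weak continuity, it would satisfy \eqref{k} for some $k$. Its translate by $-z_k$ would then contradict the choice of $R_k$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.
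\bibitem{BB} D. Bresch and C. Burtea, Extension of the Hoff solutions framework to cover Navier--Stokes equations for a compressible fluid with anisotropic viscous-stress tensor, Indiana Univ. Math. J. 72 (2023).
\bibitem{CL} G. Cai and J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, arXiv:2102.06348.
\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004), 243--275.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa and F. Zheng, Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$, arXiv:2308.12197.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
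\bibitem{El} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, Ann. of Math. 194 (2021), 647--727.
\bibitem{FL} X. Fan and J. Li, Global classical solutions to 3D compressible Navier--Stokes system with vacuum in bounded domains under non-slip boundary conditions, arXiv:2112.13708.
\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.
\bibitem{Ge} P. Germain, Weak-strong uniqueness for the isentropic compressible Navier--Stokes system, J. Math. Fluid Mech. 13 (2011), 137--146.
\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{H05} D. Hoff, Compressible flow in a half-space with Navier boundary conditions, J. Math. Fluid Mech. 7 (2005), 315--338.
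\bibitem{HP} D. Hoff and M. Perepelitsa, Instantaneous boundary tangency and cusp formation in two-dimensional fluid flow, SIAM J. Math. Anal. 41 (2009), 753--780.
\bibitem{HLX} X. Huang, J. Li and Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.
\bibitem{KS} A. Kiselev and V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014), 1205--1220.
\bibitem{LeX} Z. Lei and Z. Xin, On scaling invariance and type-I singularities for the compressible Navier--Stokes equations, Sci. China Math. 62 (2019), 2271--2286.
\bibitem{LX} J. Li and Z. Xin, Global well-posedness and large time asymptotic behavior of classical solutions to the compressible Navier--Stokes equations with vacuum, Ann. PDE 5 (2019), Paper No. 7.
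\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
\bibitem{LS} B. L\"u and X. Song, Global well-posedness of two-dimensional compressible Navier--Stokes equations with vacuum under a scaling-invariant smallness condition, arXiv:2611.22325.
\bibitem{P14} M. Perepelitsa, Weak solutions of the Navier--Stokes equations for compressible flows in a half-space with no-slip boundary conditions, Arch. Ration. Mech. Anal. 212 (2014), 709--726.
\bibitem{PRS} P. I. Plotnikov, E. V. Ruban and J. Soko\l owski, Inhomogeneous boundary value problems for compressible Navier--Stokes and transport equations, J. Math. Pures Appl. 92 (2009), 113--162.
\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.
\bibitem{WZ} S. Wang and X. Zhong, Global weak solutions to the isentropic compressible Navier--Stokes equations with vacuum and unbounded density in a half-plane under Dirichlet boundary conditions, arXiv:2601.11852.
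\bibitem{WZ2} S. Wang and X. Zhong, Global weak solutions with vacuum for isentropic compressible Navier--Stokes and Navier--Stokes--Poisson equations in the unit disk under Dirichlet boundary conditions, arXiv:2611.01792.
\bibitem{WW} H. Wen and J. Wu, Global strong solutions to isentropic compressible Navier--Stokes equations under a scaling-invariant smallness condition in $\R^2$, arXiv:2611.22324.
\bibitem{XZ} L. Xu and X. Zhong, Scaling-invariant conditions for two-dimensional compressible Navier--Stokes equations, arXiv:2611.30606.
\end{thebibliography}
\end{document}
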